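\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tA}{\tilde A}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\z}{\zeta}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Goresky--MacPherson duality and the square of the\\[3pt]
Koszul differential}
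\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We give a short proof of the theorem of Braden, Licata, Phan, Proudfoot, and
Webster that the Koszul dual of a flexible algebra is flexible, and that the
centers of the two universal deformations are dual localization algebras.
We deform both algebras at once and square the Koszul differential.
The square is given by a tensor whose coefficients are the required central
elements, and this tensor is the required pairing.
\end{quote}}

\section{Introduction}

Goresky and MacPherson \cite{GM} attached to a torus action with finitely many
fixed points an arrangement of subspaces in the second equivariant homology
group, one for each fixed point. They found that a partial flag variety of type
A and a suitable Springer fiber give mutually perpendicular arrangements.
Braden, Licata, Phan, Proudfoot, and Webster \cite{BLPPW} traced this
coincidence to Koszul duality. A standard Koszul algebra $A$ has a universal
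graded deformation $\tA$, whose center acts by a character on each deformed
standard module. The center and these characters make up a {\bf localization
algebra} $\cZ(A)$, an algebraic substitute for an equivariant cohomology ring
with its restrictions to fixed points. A standard Koszul algebra is called
{\bf flexible} if each central element of degree $2$ lifts to a central element
of $\tA$.

Our purpose is to give a simpler proof of their main result
\cite[Theorem 1.2]{BLPPW}, which we obtain as Corollary \ref{duality}.

\begin{theorem}\label{main}
Let $A$ be a flexible algebra. Then its quadratic dual $A^!$ is flexible.
If $A$ is connected, there is a canonical duality between the localization
algebras $\cZ(A)$ and $\cZ(A^!)$.
\end{theorem}

\noindent
Connectedness is a standing hypothesis in \cite[\S 7]{BLPPW}, where the theorem
is proved, and the second assertion is false without it (Remark \ref{connected}).

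The original proof starts from a normal form for loops of length two
\cite[3.9]{BLPPW}, and uses it to recast flexibility as the existence of a
cocycle of linear maps $j_{\al\be}$ \cite[6.3, 6.4]{BLPPW}. The transposed
cocycle yields candidate central elements of $\tA^!$. Their commutators are
tested, in two cases, against a spanning set for the annihilator of the cubic
relations \cite[7.1, 7.2]{BLPPW}. Finally, one pairing is built for each vertex
of the quiver, and these pairings are compared \cite[7.3]{BLPPW}.

We replace all of these steps with a study of the element
\[
D=\sum_x x\otimes x^*\ \in\ \tA\otimes(\tA^!)^{\rm op},
\]
where $x$ runs over the arrows of the quiver. Let $E=\sum_\al e_\al\otimes e_\al$,
summed over the vertices. The defining relations of the two deformations let us
write
\[
D^2=E\,\Omega,\qquad
\Omega=\sum_i\z_i\otimes u_i^!+\sum_k u_k\otimes\z_k^!,
\]
where the $u_k$ and $u_i^!$ are the deformation parameters and the $\z_i$ are
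the central lifts provided by flexibility. This equation defines the $\z_k^!$.
They are central because $D$ commutes with $D^2$, so $A^!$ is flexible.
The tensor $\Omega$ is the pairing. The two subspaces attached to a vertex
$\al$ are perpendicular because the midpoint of a loop of length two at $\al$
cannot lie both above and below $\al$.

\begin{example}
Take arrows $x$ from $1$ to $2$ and $y$ from $2$ to $1$, with the relation
$yx=0$. The deformed relations are $yx=ue_2$ in $\tA$ and $y^*x^*=u^!e_1$ in
$\tA^!$. Hence
\[
D^2=xy\otimes u^!e_1+ue_2\otimes x^*y^*
=E\,\big((xy+ue_2)\otimes u^!+u\otimes(x^*y^*-u^!e_2)\big).
\]
The central element $xy+ue_2$ of $\tA$ has produced the central element
$x^*y^*-u^!e_2$ of $\tA^!$.
\end{example}

The proof occupies Section \ref{sec:duality}. Sections \ref{sec:loc} through
\ref{sec:char} recall the definitions and construct the objects in the statement,
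so that no result of \cite{BLPPW} has to be assumed. We quote two background
theorems, both of which the original proof also uses: one on duals of standard
Koszul algebras (Theorem \ref{adl}) and the PBW theorem (Theorem \ref{pbw}).
They serve only to show that $A^!$ is standard Koszul and that the central
characters exist. The key step, Theorem \ref{square}, uses neither, and holds
for every quadratic algebra.

\begin{remark}
The element $D$ has a long history. Before deformation it has square zero and
defines the Koszul complex; see Manin \cite{Man}. When only one of the two
algebras is deformed, the resulting curvature is the subject of Positselski's
nonhomogeneous duality \cite{Pos,PP} (see also \cite{Flo}), and Equation
\eqref{onesided} below is an instance of that theory. Goetz \cite{Goe} uses a
related curved algebra to build matrix factorizations of noncommutative
quadrics, and a curvature that pairs two sets of parameters occurs in the
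free-monodromic complexes of \cite{AMRW}. What we add is the observation that,
with both algebras deformed, the curvature proves Theorem \ref{main}.

We know of no earlier proof of Theorem \ref{main} other than the original one.
The theorem is applied to symplectic duality in \cite[\S 10.6]{BLPW}, and Lyu
and Rim\'anyi \cite{LR} have recently established a form of Goresky--MacPherson
duality for bow varieties by working directly with their fixed points.
\end{remark}

\section{Dual localization algebras}\label{sec:loc}

We begin with the notion of duality from \cite[\S 2]{BLPPW}. Unadorned tensor
products are over $\C$, and a symmetric algebra $\Sym U$ is always graded with
$U$ in degree $2$.

\begin{definition}
A {\bf localization algebra} consists of a finite-dimensional vector space $U$,
a finitely generated graded $\Sym U$-algebra $Z$, a finite set $\cI$, and graded
$\Sym U$-algebra homomorphisms $h_\al\colon Z\to\Sym U$ for $\al\in\cI$.
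\end{definition}

These data single out some subspaces of $Z_2^*$: the kernel $K$ of the
restriction $Z_2^*\to U^*$, and the images $H_\al=h_\al^*(U^*)$. Since $h_\al$
is the identity on $U$, each $H_\al$ is a complement to $K$, of dimension
$\dim U$.

\begin{definition}\label{def:dual}
Let $(U,Z,\cI,h)$ and $(U^!,Z^!,\cI,h^!)$ be localization algebras with the same
index set. A {\bf duality} between them is a perfect pairing
$Z_2^*\times(Z_2^!)^*\to\C$ for which $K^\perp=K^!$ and $H_\al^\perp=H_\al^!$
for all $\al\in\cI$.
\end{definition}

\section{Quadratic and standard Koszul algebras}\label{sec:koszul}

Let $R=\bigoplus_{\al\in\cI}\C e_\al$, where the $e_\al$ are orthogonal
idempotents. Fix a finite-dimensional $R$-bimodule $M$ and a sub-bimodule
$W\subset M\otimes_RM$, and form the quadratic algebra
$A=T_R(M)/\langle W\rangle$. Choose a basis of each $e_\al Me_\be$, and call its
elements the {\bf arrows} from $\al$ to $\be$. We say that $A$ is
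{\bf connected} if the underlying graph of this quiver is connected.

An arrow $x\in e_\al Me_\be$ has a dual basis vector $x^*\in e_\be M^*e_\al$,
and for a path $p=x_1\cdots x_n$ we put $p^*=x_n^*\cdots x_1^*$. The paths $p$
and $p^*$ are dual bases for the natural pairing of $T_R(M)_n$ with
$T_R(M^*)_n$. The {\bf quadratic dual} of $A$ is
$A^!=T_R(M^*)/\langle W^\perp\rangle$, and the pairing gives identifications
\begin{equation}\label{duals}
W^\perp=A_2^*,\qquad W=(A_2^!)^*,\qquad WM\cap MW=(A_3^!)^*.
\end{equation}

Now let $\cI$ be partially ordered, and put $\ep_\al=\sum_{\ga\not\le\al}e_\ga$.
The {\bf standard modules} are the right modules
$V_\al=e_\al A/e_\al A\ep_\al A$; there are also left-handed versions.

\begin{definition}
A finite-dimensional $A$ is {\bf quasi-hereditary} if, for each $\al$, we have
$V_\al e_\al=\C e_\al$ and the kernel of $e_\al A\to V_\al$ is filtered by
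modules $V_\ga$ with $\ga>\al$. It is {\bf standard Koszul} if, in addition, all
left and right standard modules have linear projective resolutions, meaning
that the $n$th term is generated in degree $n$. It is {\bf Koszul} if the simple
modules have such resolutions.
\end{definition}

The space $e_\al A\ep_\al Ae_\al$ lies in degrees at least $2$, so
$e_\al Me_\al$ is the degree $1$ part of $V_\al e_\al$. Thus a quasi-hereditary
algebra satisfies
\begin{equation}\label{noloops}
e_\al Me_\al=0\quad\text{for all }\al\in\cI.
\end{equation}

\begin{theorem}[{\cite[Theorems 1 and 3]{ADL}}]\label{adl}
A standard Koszul algebra is Koszul, and its quadratic dual is standard Koszul
for the reversed order on $\cI$.
\end{theorem}

\section{The universal deformation}\label{sec:def}

In this section $A$ is any quadratic algebra, unless we say otherwise. Put
$U=Z(A^!)_2^*$ and $U^!=Z(A)_2^*$, where $Z(-)$ denotes the center, and let
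$S=\Sym U$ and $S^!=\Sym U^!$. Fix two pairs of dual bases
\[
z_i\in Z(A)_2,\ \ u_i^!\in U^!\quad(1\le i\le r),\qquad\quad
z_k^!\in Z(A^!)_2,\ \ u_k\in U\quad(1\le k\le s).
\]

\begin{definition}\label{def:univ}
The {\bf universal deformation} of $A$ is the graded $S$-algebra
\[
\tA=T_R(M)\otimes S\,\big/\,\big\langle w-\Psi(w)\mid w\in W\big\rangle,
\qquad\text{where}\quad
\Psi(w)=\sum_{\al,k}\langle w,e_\al z_k^!\rangle\,u_ke_\al .
\]
We write $\pi\colon\tA\to\tA/U\tA=A$ for the projection. Exchanging the roles of
$A$ and $A^!$ gives the $S^!$-algebra $\tA^!$ and the projection
$\pi^!\colon\tA^!\to A^!$.
\end{definition}

This is the definition of \cite[4.2]{BLPPW} written in bases; we will not need
the universal property that explains the name. Note that
$\Psi\colon W\to R\otimes U$ is a bimodule map, since
$e_\al z_k^!=e_\al z_k^!e_\al$. Part (1) of the next lemma is well known; compare
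\cite[Chapter 5, Proposition 4.1]{PP} and the proof of \cite[4.1]{BLPPW}.

\begin{lemma}\label{low}\mbox{}
\begin{enumerate}
\item[\rm(1)] The maps $\Psi\otimes1$ and $1\otimes\Psi$ from $WM\cap MW$ to
$M\otimes U$ are equal.
\item[\rm(2)] The elements $u_ke_\al$ form a basis of $\tA_2\cap\ker\pi$, and
the elements $u_kx$, for $x$ an arrow, are linearly independent in $\tA_3$.
\item[\rm(3)] If $A$ is connected, then $Z(\tA)_2\cap\ker\pi=U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in WM\cap MW=(A^!_3)^*$, the definition of $\Psi$ gives
\[
(\Psi\otimes1)(a)=\sum_{k,x}\langle a,x^*z_k^!\rangle\,u_kx,\qquad
(1\otimes\Psi)(a)=\sum_{k,x}\langle a,z_k^!x^*\rangle\,u_kx .
\]
These agree because $z_k^!$ is central, which proves (1).

The degree $2$ part of the ideal defining $\tA$ is $\{w-\Psi(w)\mid w\in W\}$,
which meets $R\otimes U$ in zero. An element of its degree $3$ part has the form
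$a-(\Psi\otimes1)(a)-b+(1\otimes\Psi)(b)$ with $a\in WM$ and $b\in MW$. If it
lies in $M\otimes U$, then $a=b$, and it vanishes by (1). This proves (2).

By (2), an element $\sum_\al v_\al e_\al$ with $v_\al\in U$ commutes with an
arrow from $\al$ to $\be$ exactly when $v_\al=v_\be$. This proves (3).
\end{proof}

To define central characters in all degrees we also need $\tA$ to be flat.
For this we quote the PBW theorem of Braverman--Gaitsgory \cite{BG} and
Polishchuk--Positselski \cite{PP}, which is proved over a semisimple base ring
in \cite[3.4, 3.5]{BeG}.

\begin{theorem}\label{pbw}
Let $A$ be Koszul, and let $b\colon W\to R$ be a bimodule map such that
$b\otimes1=1\otimes b$ on $WM\cap MW$. Then the natural map
$A\to\gr\big(T_R(M)/\langle w-b(w)\mid w\in W\rangle\big)$ is an isomorphism.
\end{theorem}

\begin{corollary}\label{free}
If $A$ is Koszul and finite-dimensional, then $\tA$ is a free $S$-module of
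finite rank.
\end{corollary}

\begin{proof}
Homogeneous lifts of a homogeneous basis of $A$ generate $\tA$ over $S$, by the
graded Nakayama lemma. By Lemma \ref{low}(1) and Theorem \ref{pbw}, the fiber of
$\tA$ at any point of $U^*$ has dimension $\dim A$, so these generators are a
basis of every fiber. The coefficients of a relation among them therefore vanish
identically on $U^*$.
\end{proof}

\section{Central characters of deformed standard modules}\label{sec:char}

Now let $A$ be standard Koszul, and let
$\tilde V_\al=e_\al\tA/e_\al\tA\ep_\al\tA$. We construct the localization
algebra $\cZ(A)$ by the familiar device of removing one maximal vertex at a
time; compare \cite{CPS} and \cite[5.4]{BLPPW}.

\begin{proposition}\label{rankone}
The $S$-module $\tilde V_\al e_\al$ is free on the generator $e_\al$.
\end{proposition}

\begin{proof}
Let $\ga\in\cI$ be maximal and write $e=e_\ga$. Then $V_\ga=eA$ is projective,
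$eAe=\C e$, and $V_\be e=0$ for $\be\ne\ga$. In a standard filtration of each
$e_\be A$, we may therefore move the copies of $V_\ga$ to the bottom. Together
they form a submodule $N\cong(eA)^{\oplus m}$ of $A$ with $(A/N)e=0$, so that
$\dim Ae=m$ and $N=AeA$. Counting dimensions, we see that multiplication
$Ae\otimes eA\to A$ is injective. What remains of the filtrations shows that
$A/AeA$ is quasi-hereditary on $\cI\setminus\{\ga\}$.

By Corollary \ref{free}, multiplication $\tA e\otimes_Se\tA\to\tA$ is a map of
graded free $S$-modules of finite rank. As it is injective modulo $U$, it carries
a homogeneous basis to part of a basis. Hence $\tA/\tA e\tA$ is free over $S$.

We have used only that $A$ is quasi-hereditary and that $\tA$ is free, so we may
repeat the argument with $A/AeA$ and $\tA/\tA e\tA$. The set
$\{\ga\mid\ga\not\le\al\}$ is closed upward, and after removing its elements one
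by one we find that $\tA/\tA\ep_\al\tA$ is free. Its graded summand
$\tilde V_\al e_\al$ is then free as well, and it reduces modulo $U$ to
$V_\al e_\al=\C e_\al$.
\end{proof}

We may thus define a graded $S$-linear map $h_\al\colon\tA\to S$ by
\begin{equation}\label{hdef}
e_\al\,a\,e_\al\equiv h_\al(a)\,e_\al\pmod{\tA\ep_\al\tA}.
\end{equation}
Since $e_\al$ generates $\tilde V_\al$, a central element $\z$ acts on
$\tilde V_\al$ as multiplication by $h_\al(\z)$. So $h_\al$ restricts to an
$S$-algebra homomorphism $Z(\tA)\to S$, which is the central character used in
\cite{BLPPW}. The center is finitely generated, being a submodule of a finite
module over the noetherian ring $S$. This gives the localization algebra
\[
\cZ(A)=\big(U,\ Z(\tA),\ \cI,\ (h_\al)\big).
\]
By Theorem \ref{adl}, the same construction applies to $A^!$. It yields maps
$h_\al^!\colon\tA^!\to S^!$, defined using $\ep_\al^!=\sum_{\ga\not\ge\al}e_\ga$,
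and a localization algebra $\cZ(A^!)$.

\section{The Koszul differential and GM duality}\label{sec:duality}

We work in the algebra $\tA\otimes(\tA^!)^{\rm op}$, whose product is
$(a\otimes b)(a'\otimes b')=aa'\otimes b'b$. The elements
\[
D=\sum_{x}x\otimes x^*\qquad\text{and}\qquad E=\sum_\al e_\al\otimes e_\al
\]
do not depend on the choice of arrows. They satisfy $E^2=E$ and $ED=D=DE$, and
\[
D^2=\sum_p p\otimes p^*\ \in\ \tA_2\otimes\tA_2^!,
\]
where $p$ runs over the paths of length two.

\begin{theorem}\label{square}
Let $A$ be any quadratic algebra, and suppose that each $z_i$ has a lift
$\z_i\in Z(\tA)_2$. Then there are unique elements $\z_k^!\in Z(\tA^!)_2$ such
that
\begin{equation}\label{omega}
D^2=E\,\Omega,\qquad\text{where}\quad
\Omega=\sum_i\z_i\otimes u_i^!+\sum_ku_k\otimes\z_k^!.
\end{equation}
Moreover, $\z_k^!$ is a lift of $z_k^!$.
\end{theorem}

\begin{proof}
Contracting $(\pi\otimes1)(D^2)\in A_2\otimes\tA_2^!$ with $f\in W^\perp=A_2^*$
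gives $\sum_p\langle p,f\rangle\,p^*$, which is the image of $f$ in $\tA^!$.
By the defining relations of $\tA^!$, this is
$\sum_{\al,i}\langle e_\al z_i,f\rangle\,u_i^!e_\al$. We obtain the first of the
following identities, and the second follows by symmetry:
\begin{equation}\label{onesided}
(\pi\otimes1)(D^2)=E\sum_iz_i\otimes u_i^!,\qquad\quad
(1\otimes\pi^!)(D^2)=E\sum_ku_k\otimes z_k^!.
\end{equation}

Let $\Delta=D^2-E\sum_i\z_i\otimes u_i^!$. By the first identity, $\Delta$ is
killed by $\pi\otimes1$. Lemma \ref{low}(2) then shows that
$\Delta=\sum_{k,\al}u_ke_\al\otimes c_{k\al}$ for unique $c_{k\al}\in\tA_2^!$,
and $\Delta=E\Delta E$ forces $c_{k\al}=e_\al c_{k\al}e_\al$. Hence the sums
$\z_k^!=\sum_\al c_{k\al}$ are the unique elements of $\tA^!_2$ that commute with
$R$ and satisfy
\[
\Delta=E\sum_ku_k\otimes\z_k^!.
\]
Applying $1\otimes\pi^!$, which kills the $u_i^!$, and comparing coefficients of
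$u_ke_\al$ with the second identity in \eqref{onesided}, we get
$\pi^!(\z_k^!)=z_k^!$.

It remains to see that $\z_k^!$ is central. The element $D$ commutes with $D^2$,
with $E$, and with the central elements $\z_i\otimes u_i^!$. Therefore
\[
0=\Delta D-D\Delta=\sum_{k,x}u_kx\otimes\big(x^*\z_k^!-\z_k^!x^*\big).
\]
The $u_kx$ are linearly independent by Lemma \ref{low}(2), so $\z_k^!$ commutes
with every $x^*$. These elements and $R$ generate $\tA^!$ over $S^!$.
\end{proof}

We can now prove Theorem \ref{main}, in the following more precise form.

\begin{corollary}\label{duality}
Let $A$ be flexible. Then $A^!$ is flexible. If $A$ is connected, then
$\Omega\in Z(\tA)_2\otimes Z(\tA^!)_2$ is independent of all choices, and the
pairing $(f,g)\mapsto(f\otimes g)(\Omega)$ is a duality between $\cZ(A)$ and
$\cZ(A^!)$.
\end{corollary}

\begin{proof}
The algebra $A^!$ is standard Koszul by Theorem \ref{adl}, so it is flexible by
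Theorem \ref{square}.

Suppose that $A$, and hence $A^!$, is connected. By Lemma \ref{low}(3), the
$\z_i$ and $u_k$ form a basis of $Z(\tA)_2$, and the $u_i^!$ and $\z_k^!$ form a
basis of $Z(\tA^!)_2$. Thus $\Omega$ defines a perfect pairing of spaces of
dimension $r+s$. By the uniqueness in Theorem \ref{square}, it is the only
element of $Z(\tA)_2\otimes Z(\tA^!)_2$ such that $E\Omega=D^2$ and
$(\pi\otimes1)(\Omega)$ is the identity tensor in $Z(A)_2\otimes Z(A)_2^*$.
This description involves no choices.

Each term of $\Omega$ has a factor in $U$ or in $U^!$, so $K$ pairs to zero with
$K^!$. Next, by \eqref{hdef} and \eqref{omega},
\begin{equation}\label{vanish}
(h_\al\otimes h_\al^!)(\Omega)=(h_\al\otimes h_\al^!)(E\Omega)
=\sum_ph_\al(p)\otimes h_\al^!(p^*),
\end{equation}
and only paths $p$ of the form $\al\to\be\to\al$ can contribute. For such a path
$\be\ne\al$, by \eqref{noloops}. So either $\be\not\le\al$, in which case
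$h_\al(p)=0$, or $\be\not\ge\al$, in which case $h_\al^!(p^*)=0$. Hence
\eqref{vanish} vanishes, which says that $H_\al$ pairs to zero with $H_\al^!$.
Finally,
\[
\dim K+\dim K^!=r+s=\dim H_\al^!+\dim H_\al,
\]
so $K^\perp=K^!$ and $H_\al^\perp=H_\al^!$.
\end{proof}

\begin{remark}
Our duality is the one constructed in \cite{BLPPW}. To see this, fix $\al$ and
replace $\z_i$ with $\z_i-h_\al(\z_i)$, so that $h_\al(\z_i)=0$. The vanishing of
\eqref{vanish} then gives $h_\al^!(\z_k^!)=0$. The pairing of $Z(\tA)_2$ with
$Z(\tA^!)_2$ inverse to $\Omega$ has $(\z_i,u_k)$ and $(u_i^!,\z_k^!)$ as dual
bases, so it equals
\[
(\z,\z^!)\ \longmapsto\ \big\langle h_\al(\z),\pi^!(\z^!)\big\rangle
+\big\langle\pi(\z),h_\al^!(\z^!)\big\rangle .
\]
This is the pairing $\langle\ ,\ \rangle_\al$ of \cite[\S 7]{BLPPW}, which is
therefore independent of $\al$. Let $j_{\al\be}\colon Z(A)_2\to U$ be the map
induced by $h_\be-h_\al$, and define $j^!_{\al\be}$ likewise. Subtracting the
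formulas for $\al$ and $\be$ gives $j_{\al\be}^!=j_{\be\al}^*$, which is the
remaining assertion of \cite[7.1]{BLPPW}.
\end{remark}

\begin{remark}\label{connected}
If $A$ is flexible and its quiver has $c$ components, the proof of Lemma
\ref{low}(3) gives $\dim Z(\tA)_2=r+cs$ and $\dim Z(\tA^!)_2=s+cr$. For the
product of $\C$ with the algebra of the next section, these dimensions are $5$
and $4$, so no duality exists.
\end{remark}

\section{Example: The projective plane and a Springer fiber}

We finish by computing $\Omega$ for the algebra of \cite[1.3]{BLPPW}, which
describes a singular block of category $\mathcal O$ for $\mathfrak{sl}_3$.
The vertices are $1,2,3$, totally ordered with $1$ highest and $3$ lowest.
For $k=1,2$ there are arrows $x_k$ from $k$ to $k+1$ and $y_k$ from $k+1$ to $k$.
Write $p_k=x_ky_k$ and $q_k=y_kx_k$; the relations are $p_1=0$ and $p_2=q_1$.
The space $Z(A)_2$ is spanned by $z=q_1+q_2$, and $Z(A^!)_2$ has basis
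$p_1^*,p_2^*$. The deformed relations are
\begin{align*}
&p_1=u_1e_1,\qquad p_2-q_1=u_2e_2&&\text{in }\tA,\\
&q_1^*+p_2^*=u^!e_2,\qquad q_2^*=u^!e_3,\qquad (x_1x_2)^*=(y_2y_1)^*=0
&&\text{in }\tA^!,
\end{align*}
and so
\[
D^2=u_1e_1\otimes p_1^*+u_2e_2\otimes p_2^*+q_1\otimes u^!e_2+q_2\otimes u^!e_3 .
\]
The element $\z=q_1+q_2-u_1e_2-(u_1+u_2)e_3$ is a central lift of $z$.
Subtracting $E(\z\otimes u^!)$ from $D^2$, we read off
\[
\z_1^!=p_1^*+u^!(e_2+e_3),\qquad \z_2^!=p_2^*+u^!e_3 .
\]
In the bases
\[
(b_1,b_2,b_3)=(\z,\ \z+u_1,\ \z+u_1+u_2),\qquad
(c_1,c_2,c_3)=(u^!-\z_1^!,\ \z_1^!-\z_2^!,\ \z_2^!),
\]
we have $h_\al(b_\al)=0$ and $h_\al^!(c_\be)=\delta_{\al\be}\,u^!$, and
\[
\Omega=b_1\otimes c_1+b_2\otimes c_2+b_3\otimes c_3 .
\]
Thus the $H_\al$ are the three coordinate planes, and the $H_\al^!$ are the three
coordinate lines perpendicular to them. These are the arrangements of Goresky and
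MacPherson for $\mathbb P^2$ and for the Springer fiber formed by two projective
lines meeting in a point \cite[2.4, 2.5, 2.7]{BLPPW}.

\end{document}
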